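\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=2.4cm]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\begin{document}

\begin{center}
{\Large\bf A two-parameter $A4$ see-saw model for neutrino masses and mixing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a renormalizable supersymmetric $A4$ model in which a dominant
Type-II and a smaller Type-I see-saw give a neutrino mass matrix with only two
real parameters, a mass scale and a ratio. The Type-II term alone has
$\theta_{23}=\pi/4$ and $\theta_{12}=\theta_{13}=0$. The Type-I term generates
the other two angles, the CP-phase and most of the solar splitting. No relation
between couplings is imposed. We find all supersymmetric minima of the flavon
potential. They are isolated global minima in which CP is broken by a discrete
phase, and we adopt one of them. The mass matrix is diagonalised without
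perturbation theory. It gives Normal Ordering, $\sin^2\theta_{13}=0.0227$,
$\sin^2\theta_{12}=0.313$, $\sin^2\theta_{23}=0.509$, $\delta=208^\circ$ and
$\Delta m^2_{21}/\Delta m^2_{31}=0.0294$. Five of the six oscillation
parameters lie in the $1\sigma$ ranges of NuFit 7.0, and $\theta_{12}$ is high
by $1.7\sigma$. The two-parameter Littlest Seesaw misses $\theta_{12}$ by
$2.6\sigma$ and lies outside the $1\sigma$ range of $\delta$. The model also
predicts $m_\beta=11$ meV, $\sum m_i=68$ meV and $m_{\nu_e\nu_e}=0$.

\vskip 5pt\noindent
\texttt{PACS No: 14.60.Pq}\\
\texttt{Key Words: Neutrino mixing, A4, see-saw, CP-phase, vacuum alignment}
\end{abstract}

\section{Introduction}

Three-flavour oscillations depend on two mass splittings, $\Delta m^2_{21}$ and
$\Delta m^2_{31}$, and on the three angles and the phase of the mixing matrix
\begin{equation}
U=\begin{pmatrix}
c_{12}c_{13}&s_{12}c_{13}&s_{13}e^{-i\delta}\\
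-s_{12}c_{23}-c_{12}s_{23}s_{13}e^{i\delta}&c_{12}c_{23}-s_{12}s_{23}s_{13}e^{i\delta}&s_{23}c_{13}\\
s_{12}s_{23}-c_{12}c_{23}s_{13}e^{i\delta}&-c_{12}s_{23}-s_{12}c_{23}s_{13}e^{i\delta}&c_{23}c_{13}
\end{pmatrix},
\label{PMNS}
\end{equation}
with $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$ and Majorana phases
omitted. After the JUNO measurements \cite{juno}, four of these six quantities
are known to a few per cent or better \cite{nufit,bari}.

Pramanick and Raychaudhuri \cite{PR} proposed that $\theta_{13}$,
$\theta_{12}$, the solar splitting, the departure of $\theta_{23}$ from
$\pi/4$ and $\delta$ share one origin. In their $A4$ model all of them come from
a small Type-I see-saw correction to a dominant Type-II term.\footnote{For
precursors and a later extension see \cite{pre}. The use of $A4$ for leptons
goes back to \cite{MR}.} The model needs five continuous inputs, and the form of
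its Type-II term rests on relations among Yukawa couplings. Its predictions are
obtained at first order in the correction, and whether its vacuum is a global
minimum is left open.

Other constructions have fewer parameters. The Littlest Seesaw with a fixed
phase \cite{LS} has two. That model and its variants \cite{newLS} predict
TM$_1$ mixing, $c_{12}^2c_{13}^2=2/3$, which is now $2.6\sigma$ away from the
data. The golden-ratio version \cite{golden} is much further away. Recent
modular models \cite{shang,hao} go beyond TM$_1$, but they have a free phase
and hence three parameters.

Here we realise the idea of \cite{PR} with two parameters in place of five. The
Type-I term is a special case of the one in \cite{PR}, while the Type-II term is
new. We know of no other two-parameter mass matrix that describes the present
oscillation data as well. The vacuum is aligned by established methods, namely
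driving fields \cite{AF}, orthogonality conditions \cite{orth} and discrete
phases from spontaneous CP breaking \cite{phases}.

The next section defines the model. We then diagonalise the mass matrix, compare
the result with the data, and conclude. The potential is minimised in an
Appendix.

\section{The Model}

The group $A4$ is generated by $S$ and $T$ with $S^2=T^3=(ST)^3=\mathbb I$. On
the singlets $1,1',1''$ one has $S=1$ and $T=1,\omega,\omega^2$, where
$\omega=e^{2\pi i/3}$. For the triplet we use
\begin{equation}
S=\frac13\begin{pmatrix}-1&2&2\\2&-1&2\\2&2&-1\end{pmatrix},\qquad
T={\rm diag}(1,\omega,\omega^2).
\end{equation}
The symmetric products of two triplets are \cite{AF}
\begin{align}
(ab)_1&=a_1b_1+a_2b_3+a_3b_2,\nonumber\\
(ab)_{1'}&=a_3b_3+a_1b_2+a_2b_1,\qquad (ab)_{1''}=a_2b_2+a_1b_3+a_3b_1,\nonumber\\
(ab)_s&=(2a_1b_1-a_2b_3-a_3b_2,\ 2a_3b_3-a_1b_2-a_2b_1,\ 2a_2b_2-a_1b_3-a_3b_1).
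\label{prod}
\end{align}
The antisymmetric triplet will not occur.

The theory is supersymmetric, with flavour group
$A4\times Z_8\times Z_4\times Z_4$ and an $R$ symmetry under which the
superpotential has charge 2. We impose CP, which in this basis makes all
couplings real. The fields are listed in Tables \ref{tabf} and \ref{tabs}. The
lepton doublets form the triplet $L=(L_\mu,L_e,L_\tau)$. The vector-like
fields $E$ and $\Sigma$ are heavy messengers. Quarks are taken to be flavour
singlets and are not discussed.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Fields&Notation&$A4$&$SU(2)_L\ (Y)$&$Z_8\times Z_4\times Z_4$\\ \hline
Lepton doublets&$L$&3&$2\ (-1)$&$(1,0,0)$\\
Charged singlets&$\mu^c,\ e^c,\ \tau^c$&$1,\ 1'',\ 1'$&$1\ (2)$&$(5,0,0)$\\
Right-handed neutrinos&$N$&3&$1\ (0)$&$(7,0,0)$\\ \hline
Messengers&$E$&3&$1\ (-2)$&$(1,0,0)$\\
&$E^c$&3&$1\ (2)$&$(7,0,0)$\\
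&$\Sigma_\chi$&$1'$&$2\ (-1)$&$(7,3,0)$\\
&$\bar\Sigma_\chi$&$1''$&$2\ (1)$&$(1,1,0)$\\
&$\Sigma_\psi$&$1''$&$2\ (-1)$&$(1,1,0)$\\
&$\bar\Sigma_\psi$&$1'$&$2\ (1)$&$(7,3,0)$\\ \hline
\end{tabular}
\caption{\em Matter superfields. All have $R=1$.}
\label{tabf}
\end{table}

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Purpose&Notation&$A4$&$SU(2)_L\ (Y)$&$Z_8\times Z_4\times Z_4$\\ \hline
Electroweak breaking&$H_u,\ H_d$&1&$2\ (\pm1)$&$(0,0,0)$\\
Type-II see-saw&$\Delta,\ \bar\Delta$&1&$3\ (\pm2)$&$(0,0,0)$\\ \hline
Charged lepton and $N$ masses&$\phi$&3&$1\ (0)$&$(2,0,0)$\\
Type-II flavour structure&$\chi$&3&$1\ (0)$&$(6,3,0)$\\
&$\psi$&3&$1\ (0)$&$(0,1,0)$\\ \hline
Alignment only&$\rho$&3&$1\ (0)$&$(0,0,1)$\\
&$\sigma_\psi$&3&$1\ (0)$&$(0,2,0)$\\
&$\sigma_\rho$&3&$1\ (0)$&$(0,0,2)$\\
&$\xi_\phi$&1&$1\ (0)$&$(4,0,0)$\\
&$\xi_\chi$&1&$1\ (0)$&$(4,2,0)$\\ \hline
\end{tabular}
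\caption{\em Higgs and flavon superfields. All have $R=0$ except
$\bar\Delta$, which has $R=2$. The driving fields are given in the Appendix.}
\label{tabs}
\end{table}

Apart from the terms with driving fields, the most general renormalizable
superpotential is
\begin{align}
W={}&y_E(LE^c)_1H_d+M_E(EE^c)_1+y_\mu(E\phi)_1\mu^c+y_e(E\phi)_{1'}e^c+y_\tau(E\phi)_{1''}\tau^c\nonumber\\
&+y_D(LN)_1H_u+\tfrac12y_R\big(\phi\,(NN)_s\big)_1\nonumber\\
&+y_\chi(L\chi)_{1'}\bar\Sigma_\chi+y_\psi(L\psi)_{1''}\bar\Sigma_\psi
+M_\chi\bar\Sigma_\chi\Sigma_\chi+M_\psi\bar\Sigma_\psi\Sigma_\psi\nonumber\\
&+y_\Delta\Sigma_\chi\Sigma_\psi\Delta+M_\Delta\Delta\bar\Delta+y_H\bar\Delta H_uH_u .
\label{W}
\end{align}
In particular, the cyclic charges forbid $LL\Delta$,
$\Sigma_\chi\Sigma_\chi\Delta$, $\Sigma_\psi\Sigma_\psi\Delta$, a bare mass
for $N$, and any mass mixing between the two $\Sigma$ pairs.

The Appendix shows that, up to an $A4$ transformation, every supersymmetric
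vacuum has
\begin{equation}
\langle\phi\rangle=\phi_0\begin{pmatrix}1\\0\\0\end{pmatrix},\quad
\langle\chi\rangle=\chi_0\begin{pmatrix}0\\1\\1\end{pmatrix},\quad
\langle\psi\rangle=\psi_0\begin{pmatrix}1\\0\\e^{i\beta}\end{pmatrix},\quad
\beta=\pm\frac\pi3,\quad \phi_0^4,\ \chi_0^4,\ \psi_0^4>0 .
\label{vev}
\end{equation}

We now integrate out the heavy fields. The first line of eq.~(\ref{W}) gives a
diagonal charged lepton mass matrix, with masses proportional to
$y_e,y_\mu,y_\tau$. We are therefore already in the flavour basis.

With $v_u=\langle H_u^0\rangle$, the second line becomes
\[
y_Dv_u(\nu_\mu N_1+\nu_eN_3+\nu_\tau N_2)+y_R\phi_0(N_1^2-N_2N_3).
\]
Eliminating $N$ leaves the Type-I term
\begin{equation}
W_I=\tfrac12m_I\,(\nu_\mu^2-4\nu_e\nu_\tau),\qquad
m_I=-\frac{y_D^2v_u^2}{2y_R\phi_0}.
\label{WI}
\end{equation}
Up to a relabelling of flavours, this is the Type-I term of \cite{PR} without
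the $A4$-singlet contribution to the right-handed neutrino mass.

The last two lines give $\Sigma_\chi=-y_\chi(L\chi)_{1'}/M_\chi$,
$\Sigma_\psi=-y_\psi(L\psi)_{1''}/M_\psi$ and
$\langle\Delta^0\rangle=-y_Hv_u^2/M_\Delta$. The Type-II term is thus a product
of two linear forms,
\begin{equation}
W_{II}=m_{II}\,(\nu_\mu+\nu_\tau)(e^{i\beta}\nu_\mu+\nu_\tau),\qquad
m_{II}=\frac{y_\Delta y_\chi y_\psi\,\chi_0\psi_0}{M_\chi M_\psi}\,\langle\Delta^0\rangle .
\label{WII}
\end{equation}

Write $W_I+W_{II}=\frac12\nu^TM_\nu\nu$ and note that
$1+e^{i\beta}=\sqrt3\,e^{i\beta/2}$. Rephase $\nu_\mu$ by $e^{-i\beta/2}$,
remove the overall phase of $m_{II}$, and absorb the phase of the $e\tau$
entry in $\nu_e$. In the order $(e,\mu,\tau)$ the result is
\begin{equation}
M_\nu=m\left[\,x\begin{pmatrix}0&0&0\\0&2&\sqrt3\\0&\sqrt3&2\end{pmatrix}
+\begin{pmatrix}0&0&2\\0&e^{i\alpha}&0\\2&0&0\end{pmatrix}\right],
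\label{M}
\end{equation}
where $m=|m_I|$, $x=|m_{II}/m_I|$ and $\alpha=\arg(m_I/m_{II})-\beta$.

The phase $\alpha$ is not a continuous parameter. By eq.~(\ref{vev}) the product
$\phi_0\chi_0\psi_0$ is real or imaginary, so $\alpha=\pm\pi/3+n\pi/2$ with
$n=0,1,2,3$. These eight values label degenerate vacua. We choose the one with
$m_I/m_{II}>0$ and $\beta=-\pi/3$, which has
\begin{equation}
\alpha=\pi/3 .
\end{equation}
The light neutrino sector then depends on $m$ and $x$ alone. The same angle
$\beta$ is responsible for the entry $\sqrt3$ and for CP-violation.

\section{Model implications}

The Type-II part of eq.~(\ref{M}) has $\theta_{23}=\pi/4$,
$\theta_{12}=\theta_{13}=0$, and masses in the ratio
$0:(2-\sqrt3):(2+\sqrt3)$. On its own it gives
$R\equiv\Delta m^2_{21}/\Delta m^2_{31}=(2-\sqrt3)^4\simeq0.005$, about one
sixth of the measured value. The Type-I part supplies the rest, in the spirit
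of \cite{PR}.

The full matrix has $(M_\nu)_{ee}=(M_\nu)_{e\mu}=0$. This is the two-zero texture
$A_1$ of \cite{FGM}, which has been obtained from $A4$ before \cite{vega} and
is confronted with recent data in \cite{kitagawa}. A general matrix of that
texture has five physical parameters. Eq.~(\ref{M}) fixes three of them.

First-order perturbation theory is not adequate here, because second-order terms
of size $s_{13}^2\Delta m^2_{31}$ are as large as the solar
splitting.\footnote{The same holds in \cite{PR}. Set the unperturbed solar mass
there to zero and take the two entries of the right-handed mass matrix equal.
The first-order splitting vanishes. However, the solar block of the perturbation
has eigenvalues of size $\sqrt2\,s_{13}m_3$ and $s_{13}m_3/\sqrt2$ at leading
order, which gives a splitting
$\frac32s_{13}^2m_3^2\simeq8\times10^{-5}\ {\rm eV}^2$.}
We therefore diagonalise exactly. With $\lambda_i=m_i^2/m^2$,
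\begin{equation}
H\equiv\frac{M_\nu^\dagger M_\nu}{m^2}=U\,{\rm diag}(\lambda_i)\,U^\dagger
=\begin{pmatrix}
4&2\sqrt3\,x&4x\\
2\sqrt3\,x&7x^2+2x+1&\sqrt3\,x(4x+e^{-i\pi/3})\\
4x&\sqrt3\,x(4x+e^{i\pi/3})&7x^2+4
\end{pmatrix}.
\label{H}
\end{equation}
The principal $2\times2$ minors, obtained by deleting the $e$, $\mu$ or $\tau$
row and column, are
\begin{equation}
K_e=x^4+2x^3+32x^2+8x+4,\qquad K_\mu=12x^2+16,\qquad K_\tau=16x^2+8x+4 .
\end{equation}
Also $\det H=16\,|2x+e^{i\pi/3}|^2$. Hence $\lambda_1<\lambda_2<\lambda_3$ are
the roots of
\begin{equation}
p(\lambda)=\lambda^3-(14x^2+2x+9)\lambda^2+(x^4+2x^3+60x^2+16x+24)\lambda-16(4x^2+2x+1).
\label{cubic}
\end{equation}

The projector on the $i$th eigenvector is
${\rm adj}(\lambda_i-H)/p'(\lambda_i)$. Its diagonal entries give
\begin{equation}
|U_{ei}|^2=\frac{\lambda_i^2-(14x^2+2x+5)\lambda_i+K_e}{p'(\lambda_i)},\qquad
|U_{\mu i}|^2=\frac{\lambda_i^2-(7x^2+8)\lambda_i+K_\mu}{p'(\lambda_i)} .
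\label{mod}
\end{equation}
From eq.~(\ref{PMNS}) it follows that
\begin{gather}
s_{13}^2=|U_{e3}|^2,\qquad s_{12}^2=\frac{|U_{e2}|^2}{c_{13}^2},\qquad
s_{23}^2=\frac{|U_{\mu3}|^2}{c_{13}^2},\qquad
R=\frac{\lambda_2-\lambda_1}{\lambda_3-\lambda_1},\label{angles}\\
\cos\delta=\frac{|U_{\mu1}|^2-s_{12}^2c_{23}^2-c_{12}^2s_{23}^2s_{13}^2}
{2s_{12}c_{12}s_{23}c_{23}s_{13}} .
\label{cosd}
\end{gather}

The sign of $\sin\delta$ is fixed by the Jarlskog invariant \cite{jarlskog},
$J=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\sin\delta$. It obeys
${\rm Im}(H_{e\mu}H_{\mu\tau}H_{\tau e})=J\prod_{i>j}(\lambda_i-\lambda_j)$, so
\begin{equation}
J=-\frac{12\sqrt3\,x^3}{(\lambda_2-\lambda_1)(\lambda_3-\lambda_1)(\lambda_3-\lambda_2)} .
\label{J}
\end{equation}
Eqs.~(\ref{cosd}) and (\ref{J}) determine $\delta$ independently and so check
each other. Finally, the masses probed by beta decay and by neutrino-less
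double-beta decay are
\begin{equation}
m_\beta=m\sqrt{H_{ee}}=2m,\qquad m_{\nu_e\nu_e}=0 .
\label{mbeta}
\end{equation}

The five dimensionless quantities $\theta_{12},\theta_{13},\theta_{23},\delta$
and $R$ are thus functions of the single number $x$.

\section{Results}

\subsection{Data}

We use NuFit 7.0 \cite{nufit} for Normal Ordering, in the variant labelled
ATM-IC23. The independent analysis of \cite{bari} serves as a cross-check. Both
include the 207-day JUNO data, and both are quoted in Table \ref{tabfit}. Ignoring
correlations, the NuFit splittings give $R=0.02964\pm0.00033$. The $3\sigma$
range of $s_{13}^2$ is $0.02069-0.02400$.

\subsection{Oscillation parameters}

Table \ref{tabx} evaluates eqs.~(\ref{cubic})--(\ref{J}) at three values of $x$.
At $x=2.33$, for example,
\begin{equation}
p(\lambda)=\lambda^3-89.6646\,\lambda^2+441.7856\,\lambda-438.0096,\qquad
K_e=251.1364,\qquad K_\mu=81.1468 .
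\end{equation}
The two lighter states form the close pair, so the ordering is normal.

\begin{table}[ht]
\centering
\begin{tabular}{|c|ccc|cccccc|}
\hline
$x$&$\lambda_1$&$\lambda_2$&$\lambda_3$&$R$&$s_{13}^2$&$s_{12}^2$&$s_{23}^2$&$J$&$\delta$\\ \hline
2.26&1.38382&3.75586&79.88672&0.03022&0.02404&0.3150&0.5081&$-0.0169$&$208.8^\circ$\\
2.33&1.36251&3.80453&84.49756&0.02937&0.02274&0.3131&0.5085&$-0.0160$&$208.0^\circ$\\
2.40&1.34174&3.85359&89.24468&0.02858&0.02154&0.3113&0.5089&$-0.0152$&$207.3^\circ$\\ \hline
\end{tabular}
\caption{\em Roots of eq.~(\ref{cubic}) and the resulting observables.}
\label{tabx}
\end{table}

At $x=2.26$ the angle $\theta_{13}$ has reached its $3\sigma$ upper limit. At
$x=2.40$ the ratio $R$ is just below its $3\sigma$ lower limit. Across this
window the remaining observables hardly move:
\begin{equation}
s_{12}^2=0.311-0.315,\qquad s_{23}^2=0.508-0.509,\qquad \delta=207^\circ-209^\circ .
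\label{pred}
\end{equation}

Table \ref{tabfit} compares the point $x=2.33$, $m=5.506$ meV with the data. The
four precisely measured quantities give $\chi^2=4.0$ for two degrees of freedom,
with correlations ignored. The likelihoods of $\theta_{23}$ and $\delta$ are far
from Gaussian, so we do not include them in this sum. Both predictions lie inside
the quoted $1\sigma$ intervals of both global fits.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}
\hline
&Model&NuFit 7.0 \cite{nufit}&Pull&$1\sigma$ range of \cite{bari}\\ \hline
$\Delta m^2_{21}/10^{-5}\,{\rm eV}^2$&7.403&$7.451^{+0.071}_{-0.069}$&$-0.69$&$7.386-7.538$\\
$\Delta m^2_{31}/10^{-3}\,{\rm eV}^2$&2.520&$2.514\pm0.015$&$+0.42$&$2.496-2.523$\\
$\sin^2\theta_{13}$&0.02274&$0.02240^{+0.00052}_{-0.00057}$&$+0.65$&$0.02162-0.02273$\\
$\sin^2\theta_{12}$&0.3131&$0.3039^{+0.0054}_{-0.0055}$&$+1.71$&$0.2993-0.3104$\\
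$\sin^2\theta_{23}$&0.5085&$0.480^{+0.076}_{-0.015}$&within $1\sigma$&$0.4703-0.5383$\\
$\delta$ (degrees)&208.0&$207^{+24}_{-38}$&within $1\sigma$&$189-242$\\ \hline
\end{tabular}
\caption{\em The model at $x=2.33$, $m=5.506$ meV, and the global fits.}
\label{tabfit}
\end{table}

\subsection{Comparison with earlier models}

TM$_1$ mixing requires $s_{12}^2=1-2/(3c_{13}^2)$, which is $0.3181$ at the
central value of $\theta_{13}$. Allowing $\theta_{13}$ to vary adds only $0.0004$
in quadrature to the error on $s_{12}^2$. On the same $\chi^2$ measure, every
TM$_1$ model therefore has
\begin{equation}
\chi^2\gtrsim\frac{(0.3181-0.3039)^2}{0.0054^2+0.0004^2}\simeq6.8
\end{equation}
from these two angles alone, however many parameters it contains. This covers the
Littlest Seesaw and its variants \cite{LS,newLS}, and it exceeds our total of 4.0.
The two-parameter Littlest Seesaw also puts $\delta$ within a few degrees of
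$270^\circ$, outside both $1\sigma$ intervals in Table \ref{tabfit}.

Models with a third continuous parameter \cite{shang,hao} have more freedom, and
we do not claim a lower $\chi^2$ than theirs. The gain over them is one parameter
fewer.

As in all these models, some discrete choices were made with the data in view.
Here they are the field content, the vacuum $\alpha=\pi/3$, and the assignment
of $e,\mu,\tau$ to the components of $L$. For instance, $\alpha=-\pi/3$ would give
$\delta=152^\circ$. Interchanging $\mu$ and $\tau$ would give $s_{23}^2=0.491$
and shift $\delta$ by $180^\circ$. The decisive tests are therefore future
measurements of the quantities in eq.~(\ref{pred}).

\subsection{Absolute masses}

The point in Table \ref{tabfit} has
\begin{equation}
(m_1,m_2,m_3)=(6.43,\ 10.74,\ 50.61)\ {\rm meV},\qquad
\sum m_i=67.8\ {\rm meV},\qquad m_\beta=11.0\ {\rm meV}.
\end{equation}
The sum is above the 95\% limit of 64 meV that DESI and CMB data give in
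$\Lambda$CDM, and well below the limit of 163 meV found with evolving dark energy
\cite{desi}. Newer $\Lambda$CDM combinations are tighter and approach or pass the
59 meV required by oscillations alone \cite{desi26}. A robust bound below about
67 meV would exclude the model.

\subsection{Size of corrections}

Eq.~(\ref{M}) is the tree-level see-saw result at leading order in the messenger
mixings $\epsilon\sim|y_\chi\chi_0/M_\chi|,\ |y_\psi\psi_0/M_\psi|$. The
following are order-of-magnitude estimates of what it omits.

The mixings change the lepton kinetic terms at order $\epsilon^2$. One may take
$\epsilon\sim y_D\sim10^{-2}$ and $y_\Delta y_H\sim1$, which puts $M_\Delta$ and
the masses of $N$ at a few times $10^{11}$ GeV. This correction is then of order
$10^{-4}$.

Flavour-blind running only redefines $m$ and $x$. The $\tau$ Yukawa coupling
rescales the third row and column of $M_\nu$ by a relative amount of about
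$10^{-5}(1+\langle H_u\rangle^2/\langle H_d\rangle^2)$ \cite{rg}. This is of order
$10^{-3}$ or less for $\langle H_u\rangle/\langle H_d\rangle\lesssim10$.
Planck-suppressed operators and soft supersymmetry breaking give smaller effects.
All of these are well below present errors.

\section{Conclusions}

We have obtained the light neutrino mass matrix from an $A4$ Type-II plus Type-I
see-saw with two real parameters. The model of \cite{PR} needed five. The
relations among Yukawa couplings used there are no longer required, and the
diagonalisation is exact. The vacuum is a global minimum of the supersymmetric
potential, and the phase in the mass matrix is fixed by the alignment.

One ratio accounts for all three mixing angles, the CP-phase and the ratio of the
splittings. The largest deviation from the current global fit is $1.7\sigma$, and
the agreement is better than that of the two-parameter Littlest Seesaw. The price
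is supersymmetry, a sizeable flavon sector and a choice among degenerate vacua.
The charged lepton hierarchy is not explained.

The model can be ruled out soon. JUNO aims at a precision of about 0.5\% on
$s_{12}^2$ \cite{junoprec}, and this would exclude it if the central value stays at
$0.304$. Long-baseline experiments will test $s_{23}^2\simeq0.509$ and
$\delta\simeq208^\circ$. Inverted Ordering would exclude it, as would
neutrino-less double-beta decay due to light neutrino exchange.

\section*{Appendix: Minimization of the scalar potential}
\setcounter{equation}{0}
\setcounter{subsection}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thesubsection}{A.\arabic{subsection}}

We work in the limit of unbroken global supersymmetry, with the matter and Higgs
fields set to zero. The potential is then a sum of squared moduli of $F$-terms,
so each of its zeros is a global minimum. We find all the zeros.

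\subsection{The driving superpotential}

The driving fields are gauge singlets with $R=2$, so they enter the superpotential
linearly. Under $A4$, $D_\rho$ and $D_\psi$ are triplets, $A_1$ and $O_3$ are
$1''$, $A_2$ is $1'$, and the rest are invariant. Each has cyclic charges opposite
to those of the expression it multiplies in
\begin{align}
W_d={}&A_0\big[g_1(\phi\phi)_1-M_1\xi_\phi\big]+g_2A_1(\phi\phi)_{1'}+g_3A_2(\phi\phi)_{1''}
+B\big[g_4(\chi\chi)_1-M_2\xi_\chi\big]\nonumber\\
&+\big(D_\rho\,[g_5(\rho\rho)_s-M_3\sigma_\rho]\big)_1
+\big(D_\psi\,[g_6(\psi\psi)_s-M_4\sigma_\psi]\big)_1\nonumber\\
&+h_1O_1(\phi\rho)_1+h_2O_2(\rho\sigma_\rho)_1
+h_3O_3(\phi\psi)_{1'}+h_4O_4(\sigma_\rho\sigma_\psi)_1\nonumber\\
&+O_5\big[h_5(\phi\chi)_1+h_5'(\psi\sigma_\psi)_1\big]+h_6O_6(\chi\rho)_1
+\sum_{i=1}^4P_i\Big[\sum_{j=1}^4\kappa_{ij}I_j-c_i\Big],
\label{Wd}
\end{align}
where
\begin{equation}
(I_1,I_2,I_3,I_4)=\big(\xi_\phi^2,\ \xi_\chi^2,\ (\sigma_\rho\sigma_\rho)_1,\ (\sigma_\psi\sigma_\psi)_1\big).
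\end{equation}

To see that no flavon term is missing, list the charges of all products of two
triplets:
\[
\begin{array}{c|cccccc}
&\phi&\chi&\psi&\rho&\sigma_\psi&\sigma_\rho\\ \hline
\phi&(4,0,0)&(0,3,0)&(2,1,0)&(2,0,1)&(2,2,0)&(2,0,2)\\
\chi&&(4,2,0)&(6,0,0)&(6,3,1)&(6,1,0)&(6,3,2)\\
\psi&&&(0,2,0)&(0,1,1)&(0,3,0)&(0,1,2)\\
\rho&&&&(0,0,2)&(0,2,1)&(0,0,3)\\
\sigma_\psi&&&&&(0,0,0)&(0,2,2)\\
\sigma_\rho&&&&&&(0,0,0)
\end{array}
\]
The only coincidences are $\phi\chi$ with $\psi\sigma_\psi$, and the two neutral
squares. Both are included in eq.~(\ref{Wd}). The product $\xi_\phi\xi_\chi$ has
the charge needed by $D_\psi$, but it is an $A4$ singlet. No product of a $\xi$ with
a triplet has the charge needed by $D_\psi$ or $D_\rho$. The one further allowed
term, $P_iH_uH_d$, vanishes here.

All coefficients are real. We assume that the $g_k$, $h_k$ and $M_k$ are non-zero,
that $\kappa$ is invertible, and that the four components of $\kappa^{-1}c$ are
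positive. These conditions define an open set of couplings, so no tuning is
involved.

\subsection{The minimization conditions}

We set the $F$-terms of the driving fields to zero in turn.

\paragraph{Scales.} The $P_i$ equations give $I_j=(\kappa^{-1}c)_j>0$. Thus
$\xi_\phi$ and $\xi_\chi$ are real and non-zero, and both $\sigma$ fields are
non-zero.

\paragraph{The field $\phi$.} The $A_1$ and $A_2$ equations are
\begin{equation}
\phi_3^2+2\phi_1\phi_2=0,\qquad \phi_2^2+2\phi_1\phi_3=0 .
\end{equation}
If $\phi_1=0$ then $\phi=0$, which the $A_0$ equation forbids. If $\phi_2=0$ then
$\phi_3=0$. Otherwise, eliminating $\phi_3$ gives $\phi_2^3=-8\phi_1^3$, and so
\[
\phi\propto(-1,2\omega^k,2\omega^{2k})^T=3\,T^kS\,(1,0,0)^T .
\]
All solutions are therefore $A4$ images of $\phi=\phi_0(1,0,0)^T$, and we adopt
this form. The $A_0$ equation makes $\phi_0^2$ real and non-zero. The generator
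$T$ leaves $\phi$ invariant and can still be used.

\paragraph{The field $\rho$.} The $O_1$ equation gives $\rho_1=0$. The $D_\rho$
equation then gives
\begin{equation}
\sigma_\rho=\frac{2g_5}{M_3}\,(-\rho_2\rho_3,\ \rho_3^2,\ \rho_2^2)^T ,
\end{equation}
and the $O_2$ equation becomes $\rho_2^3+\rho_3^3=0$. Here $\rho\ne0$ because
$\sigma_\rho\neq0$. Since $T$ multiplies $\rho_3/\rho_2$ by $\omega$, we may take
$\rho=\rho_0(0,1,-1)^T$. Then $\sigma_\rho\propto(1,1,1)^T$, and
$I_3=12(g_5/M_3)^2\rho_0^4$ fixes $\rho_0^4$.

\paragraph{The field $\psi$.} The $O_3$ equation gives $\psi_2=0$. The $D_\psi$
equation then gives
\begin{equation}
\sigma_\psi=\frac{2g_6}{M_4}\,(\psi_1^2,\ \psi_3^2,\ -\psi_1\psi_3)^T .
\end{equation}
Because $\sigma_\rho\propto(1,1,1)^T$, the $O_4$ equation reads
\begin{equation}
\psi_1^2-\psi_1\psi_3+\psi_3^2=0 .
\end{equation}
Hence $\psi_3=e^{\pm i\pi/3}\psi_1$, and in particular $\psi_3^3=-\psi_1^3$. With
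$\psi_1=\psi_0$ we find
\begin{equation}
I_4=\frac{4g_6^2}{M_4^2}\,(\psi_1^4-2\psi_1\psi_3^3)=\frac{12g_6^2}{M_4^2}\,\psi_0^4 ,
\qquad
(\psi\sigma_\psi)_1\propto\psi_1^3+\psi_3^3=0 .
\end{equation}
The first relation gives $\psi_0^4>0$.

\paragraph{The field $\chi$.} Since $(\psi\sigma_\psi)_1=0$, the $O_5$ equation
reduces to $\chi_1=0$ for any $h_5'$. The $O_6$ equation gives
$\chi_2=\chi_3\equiv\chi_0$. The $B$ equation, $2g_4\chi_0^2=M_2\xi_\chi$, makes
$\chi_0^2$ real and non-zero.

\medskip
This establishes eq.~(\ref{vev}). Either sign of $\xi_\phi$ and of $\xi_\chi$ is
allowed, so each of $\phi_0,\chi_0,\psi_0$ can take all four phases $i^n$. All eight
values of $\alpha$ therefore occur.

\subsection{Absence of flat directions}

Write $W_d=\sum_aX_af_a(\varphi)$, where $X_a$ are the 20 driving components and
$\varphi_b$ the 20 flavon components. We have just solved $f_a=0$. After taking
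linear combinations of the $P_i$ equations, the Jacobian
$\partial f_a/\partial\varphi_b$ is block triangular in the order
\[
\xi_\phi,\quad \xi_\chi,\quad \phi,\quad (\rho,\sigma_\rho),\quad (\psi,\sigma_\psi),\quad \chi .
\]

Each diagonal block is invertible. For the $\xi$ fields this holds because they are
non-zero. The three $\phi$ equations linearise to non-zero multiples of
$\delta\phi_1$, $\delta\phi_2$ and $\delta\phi_3$. The $\sigma$ fields are eliminated
by equations linear in them. For each of $\rho$, $\psi$ and $\chi$, a linear equation
removes one component, a simple root of a homogeneous polynomial fixes the ratio of
the other two, and a non-zero value of another homogeneous polynomial fixes the
scale.

The remaining conditions, $\sum_aX_a\,\partial f_a/\partial\varphi_b=0$, thus force
$X_a=0$. The potential vanishes exactly at the finitely many points found above, and
all flavons and driving fields are massive there.

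\end{document}
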